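\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\wid}{\omega}

\title{Smaller Kernels for Point Sets with Probability Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each of $n$ points in $\R^d$ is drawn independently from its own distribution. The width of the set in a given direction is then a random variable. An $(\eps,\alpha)$-kernel, introduced by L\"offler and Phillips, is a data structure that reports its distribution in any direction, with error $\eps$ in probability and relative error $\alpha$ in width. The best size known is about $\alpha^{-(d-1)/2}\eps^{-2}$.

We reduce this to $\tO(\alpha^{-(d-1)/2}\eps^{-1}+\eps^{-2d/(d+1)})$, for arbitrary distributions and with a guarantee for all directions at once. We also show that $\Omega(\alpha^{-(d-1)/2}\eps^{-4d/(d+1)^2})$ bits are needed when $\alpha\le\eps^{4d/(d+1)^2}$.

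In the plane we close the gap for inputs whose extremes in opposite directions are independent, as they are when the errors are small compared with the point set. For these inputs and $\alpha\le\eps^{8/9}$, the optimal size is $\widetilde\Theta(\alpha^{-1/2}\eps^{-8/9})$.
\end{abstract}

\section{Introduction}

Measured coordinates usually come with an error model. Early work confined each point to a small region~\cite{GSS89}. A finer model gives each point a probability distribution, and then a summary of the data has to describe a whole distribution of answers for every query. This paper asks how large such a summary must be for the most basic extent measure, the directional width.

Two special cases are well understood. For precise points, an $\alpha$-kernel of $O(\alpha^{-(d-1)/2})$ points preserves every width up to relative error $\alpha$~\cite{AHV04,Cha06}. For a single direction, $O(1/\eps)$ quantiles preserve the distribution up to error $\eps$.

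L\"offler and Phillips~\cite{LP09} combined the two by drawing random instances of the point set and keeping an $\alpha$-kernel of each. Their $(\eps,\alpha)$-kernel has size $O(\alpha^{-(d-1)/2}\eps^{-2}\log\frac1{\eps\delta})$ and is correct in any one direction with probability $1-\delta$. J{\o}rgensen, L\"offler and Phillips~\cite{JLP12} reduced the logarithm to $\log\frac1\delta$. Huang, Li, Phillips and Wang~\cite{HLPW16} built coresets that are correct in all directions at once. These have size $\tO(\alpha^{-3(d-1)/2}\eps^{-2})$, or $\tO(\alpha^{-(d-1)}\eps^{-2})$ when the points have fixed locations and only their existence is uncertain.

All of these bounds pay the factor $\eps^{-2}$ of random sampling. The natural target is the product $\alpha^{-(d-1)/2}\eps^{-1}$ of the two classical bounds. We reach it, and for a large class of planar inputs we find that the true answer is smaller still.

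\subsection{Problem Statement}

Fix $d\ge2$. Let $Q=\{X_1,\dots,X_n\}$, where the $X_i\in\R^d$ are independent and $X_i$ has distribution $\mu_i$. For a set $K$ write $h(K,u)=\max_{x\in K}\IP xu$ and $\wid(K,u)=h(K,u)+h(K,-u)$. Put $F_u(w)=\Pr[\wid(Q,u)\le w]$.

\paragraph{$(\eps,\alpha)$-Kernels.}
An \emph{$(\eps,\alpha)$-kernel} is a data structure that, for every $u\neq0$ and $w\ge0$, returns a number $M(u,w)$ with
\[
F_u((1-\alpha)w)-\eps\;\le\;M(u,w)\;\le\;F_u((1+\alpha)w)+\eps .
\]
This is the form used in~\cite{HLPW16}. For continuous $F_u$ it is the condition of~\cite{LP09}, required here in all directions. The \emph{size} is the number of stored numbers. The notation $\tO$ hides powers of $\log\frac1{\alpha\eps}$, and constants may depend on $d$.

\paragraph{Separated inputs.}
We call the input \emph{separated} if $h(Q,u)$ and $h(Q,-u)$ are independent for every $u$. For example, suppose that each $X_i$ lies within distance $R$ of a nominal position, and that the nominal positions have width at least $4R$ in every direction. Then the two extremes are determined by disjoint groups of points, so the input is separated.

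\subsection{Our Results}

We prove three bounds, none of which depends on $n$.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & inputs & size\\ \hline\hline
\cite{LP09,JLP12} & all (one direction) & $O(\alpha^{-(d-1)/2}\eps^{-2}\log\frac1\delta)$\\ \hline
Theorem~\ref{thm:general} & all & $\tO(\alpha^{-(d-1)/2}\eps^{-1}+\eps^{-2d/(d+1)})$\\ \hline
Theorem~\ref{thm:plane} & separated, $d=2$ & $\tO(\alpha^{-1/2}\eps^{-8/9}+\eps^{-4/3})$\\ \hline
Theorem~\ref{thm:lower} & separated, $\alpha\le\eps^{4d/(d+1)^2}$ & $\Omega(\alpha^{-(d-1)/2}\eps^{-4d/(d+1)^2})$ bits\\ \hline
\end{tabular}
\end{center}

In Theorem~\ref{thm:general} the first term dominates when $\alpha\le\eps^{2/(d+1)}$. Theorems~\ref{thm:plane} and~\ref{thm:lower} match up to logarithms when $\alpha\le\eps^{8/9}$. For instance, in the plane with $\alpha=\eps$, the size drops from $\eps^{-5/2}$ to $\tO(\eps^{-3/2})$ for all inputs, and to the optimal $\widetilde\Theta(\eps^{-25/18})$ for separated ones.

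A gap remains for inputs that are not separated and for $d\ge3$. There, for small $\alpha$, we only place the exponent of $1/\eps$ between $4d/(d+1)^2$ and $1$. We bound the size and make no claim about running times. Our structures answer width queries; unlike the sampled kernels of~\cite{LP09}, they are not lists of point sets on which other measures can be evaluated.

\section{Preliminaries: $\eps$-Samples and the Core}\label{sec:prelim}

We assume that $\eps$ and $\alpha$ are below a small constant and that $\alpha$ is a power of two. For the upper bounds it suffices to achieve errors $\tO(\eps)$ and $O(\alpha)$, since the parameters can then be rescaled. Let $L=\lceil\ln(1/\eps)\rceil$.

\paragraph{$\eps$-Samples.}
Let $\nu$ be a measure of total mass $W$ on a range space. An \emph{$\eps$-sample} is a weighted subset $\hat\nu$ with $|\hat\nu(R)-\nu(R)|\le\eps$ for every range $R$. If $W\le\eps$, the empty set is one. We use three known bounds.
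\begin{itemize}
\item[(S1)] If any $m$ elements have $O(m^s)$ distinct intersections with ranges, $s>1$, there is an $\eps$-sample of size $\tO((W/\eps)^{2s/(s+1)})$~\cite{MWW93}. Halfspaces in $\R^d$ have $s=d$.
\item[(S2)] For axis-aligned boxes in fixed dimension there is an $\eps$-sample of size $\tO(W/\eps)$~\cite{Phi08}. This covers horizontal segments in the plane, where a range consists of the segments hit by an upward ray.
\item[(S3)] If the VC-dimension is bounded, then for each $m\ge1$ there is a weighted subset of size $\tO(1+mW)$ with $|\hat\nu(R)-\nu(R)|\le\sqrt{\nu(R)/m}+1/m$ for all $R$. This is the relative approximation theorem of~\cite{LLS01}, applied at each dyadic value of $\nu(R)$.
\end{itemize}

With all points but $X_i$ fixed, the event $\wid(Q,u)\le w$ confines $X_i$ to a slab. So replacing each $\mu_i$ by an $(\eps/n)$-sample for halfspaces changes every $F_u(w)$ by $O(\eps)$, as in the hybrid argument of~\cite{LP09}. We may thus assume finite supports. If $n\le(d+1)L$, these samples already form a kernel of size $\tO(\eps^{-2d/(d+1)})$. From now on $n>(d+1)L$.

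\paragraph{The core.}
Let $\lambda=\sum_i\mu_i$. Following~\cite{HLPW16}, we use a Tukey depth region of $\lambda$. Let $D_0$ be the intersection of the convex hulls of all subsets $S$ of the support that omit mass less than $L$.

\begin{lemma}\label{lem:core}
The polytope $D_0$ is nonempty. Every open halfspace disjoint from it has $\lambda$-mass less than $dL$. For every $u$, $\Pr[h(Q,u)<h(D_0,u)]\le\eps$.
\end{lemma}
\begin{proof}
Any $d+1$ of the sets $S$ share a point, so $D_0\ne\emptyset$ by Helly's theorem. If a halfspace $H$ misses $D_0$, then by Helly's theorem it misses the intersection of some $d$ of the hulls. Each support point in $H$ is omitted by one of these $d$ sets, so $\lambda(H)<dL$.

Finally, $H=\{x:\IP xu\ge h(D_0,u)\}$ has mass at least $L$. Otherwise the support points outside $H$ would form one of the sets $S$, and $D_0$ would miss $H$. Hence $Q$ avoids $H$ with probability $\prod_i(1-\mu_i(H))\le e^{-L}$.
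\end{proof}

Choose affine coordinates in which the affine hull $V$ of $D_0$ is a coordinate subspace, and $D_0$ contains the unit ball of $V$ and has diameter $O(1)$. For such a body $K$ and $\beta\le1$, Dudley's theorem~\cite{Dud74} gives a polytope between $K$ and $(1+\beta)K$ with $O(\beta^{-(d-1)/2})$ facets. The \emph{core} $D$ is this polytope for $K=D_0$ and $\beta=\alpha$. We store $D$.

Define the \emph{excess} $e(x,u)=\IP xu-h(D,u)$, and let $E(u)=\max(0,\max_ie(X_i,u))$. By Lemma~\ref{lem:core}, for each $u$, with probability at least $1-2\eps$,
\begin{equation}\label{eq:width}
\wid(Q,u)\le\wid(D,u)+E(u)+E(-u)\le(1+\alpha)\,\wid(Q,u).
\end{equation}
Applying Dudley's theorem to $D$, we cover the complement of $(1+\beta)D$ by $O(\beta^{-(d-1)/2})$ open halfspaces that miss $D$. Therefore
\begin{equation}\label{eq:mass}
\lambda\bigl(\R^d\setminus(1+\beta)D\bigr)=O(L\beta^{-(d-1)/2}).
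\end{equation}

\paragraph{Shells.}
Locations outside $2D$ are \emph{outer}. They have mass $O(L)$, and we will treat them without geometric error. For $\beta=1,\frac12,\frac14,\dots$, the \emph{shell} $P_\beta$ is $(1+\beta)D\setminus(1+\beta/2)D$.

The shells lie in $V$, so their excess depends only on the projection of $u$ to $V$. If $V\ne\R^d$, we treat them inside $V$, at smaller cost. If $\dim V\le1$, the whole complement of $D$ has mass $O(L)$ and we declare it outer. We write the proofs for $V=\R^d$.

Scale $u$ so that $\|u\|_\infty=1$. Then $\wid(D,u)\ge2$, so an additive error $O(\alpha)$ in $E$ is a relative error $O(\alpha)$ in \eqref{eq:width}. The $2d$ facets of the cube of directions are handled alike. We describe the facet $u=(v,1)$, $v\in[-1,1]^{d-1}$, and abbreviate $h(v)=h(D,(v,1))$ and $e(x,v)=e(x,(v,1))$.

\section{$(\eps,\alpha)$-Kernels in $\R^d$}

A thin shell can carry much mass, but it can tell only few directions apart. We balance these two effects, and then recover the distribution of the width from tail probabilities.

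\subsection{Rounding the Direction}

The first lemma is in the spirit of the covers by Macbeath regions in~\cite{AFM17}. We give a short proof that loses a logarithmic factor. By $2\sigma$ we mean $\sigma$ doubled about its center.

\begin{lemma}\label{lem:cells}
For $\alpha\le\beta\le1$, the cube $[-1,1]^{d-1}$ is covered by $\tO(\beta^{-(d-1)/2})$ parallelotopes $\sigma$ such that $2\sigma\subseteq[-2,2]^{d-1}$ and $h$ is within $\beta$ of an affine function $A_\sigma$ on $2\sigma$.
\end{lemma}
\begin{proof}
Let $\tau$ be a small constant times $\beta/\log(2/\beta)$, and put
\[
\phi(v)=\log\int_De^{\IP x{(v,1)}/\tau}\,dx+|v|^2/\tau .
\]
On $[-2,2]^{d-1}$ we have $\tau\phi(v)-|v|^2=h(v)+O(\tau\log\frac1\tau)$. For the lower bound, restrict the integral to the copy of $D$ shrunk by the factor $\tau$ towards a maximizer.

The logarithmic Laplace transform of a convex body is self-concordant~\cite{BE15}, and hence so is $\phi$. Write $\|y\|_c^2=y^\top\nabla^2\phi(c)y$. Self-concordance implies that on the ellipsoid $\mathcal E_c=\{v:\|v-c\|_c\le\frac12\}$, the norms $\|\cdot\|_v$ and $\|\cdot\|_c$ agree within a factor $2$~\cite{NN94}. So on $\mathcal E_c$ the function $\phi$ is within $O(1)$ of an affine function. Also $|v-c|^2\le\tau$ there. Hence $h$ is within $\beta$ of an affine function on $\mathcal E_c$.

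Let $\sigma_c$ be a parallelotope centered at $c$ with $2\sigma_c\subseteq\mathcal E_c$ that contains all $v$ with $\|v-c\|_c\le1/(4\sqrt d)$. Choose centers in the cube greedily, each outside the earlier parallelotopes. By the comparison of norms, the ellipsoids $\{v:\|v-c\|_c\le1/(40\sqrt d)\}$ are disjoint, and $\sqrt{\det\nabla^2\phi}$ has integral $\Omega(1)$ over each.

The map $\nabla\phi$ is injective and has norm $O(1/\tau)$ on $[-2,2]^{d-1}$, so $\det\nabla^2\phi$ has integral $O(\tau^{-(d-1)})$ there. By Cauchy--Schwarz there are $O(\tau^{-(d-1)/2})$ centers.
\end{proof}

Use coordinates in which $\sigma=[-1,1]^{d-1}$. Suppose that $x\in(1+\beta)D$ has positive excess somewhere on $\sigma$. The affine function $\IP x{(v,1)}-A_\sigma(v)$ is at most $O(\beta)$ on $2\sigma$, and at least $-\beta$ at some point of $\sigma$. So its coefficients are $O(\beta)$. The convex function $h-A_\sigma$ is bounded by $\beta$ on $2\sigma$, so it is $O(\beta)$-Lipschitz on $\sigma$. Consequently,
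\begin{equation}\label{eq:lip}
e(x,\cdot)\text{ is $O(\beta)$-Lipschitz on $\sigma$.}
\end{equation}

Put $k=\beta/\alpha$ and lay a grid of spacing $1/k$ in each $\sigma$. This gives a set $\mathcal V_\beta$ of $\tO(\beta^{-(d-1)/2}k^{d-1})$ directions, which we store implicitly through the parallelotopes. Round $u$ to a nearest grid point $u_\beta$ in the first parallelotope containing it. By \eqref{eq:lip}, for $x\in P_\beta$, if either $e(x,u)$ or $e(x,u_\beta)$ is positive, then they differ by $O(\alpha)$.

Define the \emph{rounded excess} by
\[
\tilde e(x,u)=\begin{cases}\max(0,e(x,u))&\text{if $x$ is outer},\\ \max(0,e(x,u_\beta))&\text{if $x\in P_\beta$ and $\beta\ge2\alpha$},\\ 0&\text{otherwise.}\end{cases}
\]
It is within $O(\alpha)$ of $\max(0,e(x,u))$. Since $e(x,u)+e(x,-u)=-\wid(D,u)$, at most one of $\tilde e(x,u)$ and $\tilde e(x,-u)$ is positive.

\subsection{Storing the Tails}

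Consider the $n+1$ measures $\nu\in\{\lambda,\mu_1,\dots,\mu_n\}$. For each shell $P_\beta$ with $\beta\ge2\alpha$, put $\eta=\eps k^{(d-1)/2}$ and $m=k^{(d-1)/2}/\eps$. We store the following.
\begin{enumerate}
\item For each shell, each $v\in\mathcal V_\beta$ and each $\nu$: the quantiles
\[
s_j=\max\bigl\{s:\nu\{x\in P_\beta:e(x,v)\ge s\}\ge j\eta\bigr\},\qquad j=1,2,\dots,
\]
that exist and are positive, each with the exact mass $\nu\{x\in P_\beta:e(x,v)\ge s_j\}$.
\item For each shell: a sample (S3) with parameter $m$ of the pairs $(i,x)$, $x\in P_\beta$, weighted by $\mu_i(\{x\})$. A range consists of the pairs with $x$ in a slab and $i$ either fixed or arbitrary.
\item For each $\nu$: an $\eps$-sample for halfspaces of its outer part.
\end{enumerate}

\begin{lemma}\label{lem:tails}
This structure has size $\tO(\alpha^{-(d-1)/2}\eps^{-1}+\eps^{-2d/(d+1)})$. For all $u$, all $s\ge0$ and all $n+1$ measures $\nu$, it determines $\nu\{x:\tilde e(x,u)>s\}$ within $O(\eps\log\frac1\alpha)$.
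\end{lemma}
\begin{proof}
In one direction the locations of positive excess have $\lambda$-mass less than $dL$. So the $n+1$ measures together contribute at most $2dL/\eta$ quantiles per direction, and at most
\[
|\mathcal V_\beta|\cdot2dL/\eta=\tO(\beta^{-(d-1)/2}k^{(d-1)/2}/\eps)=\tO(\alpha^{-(d-1)/2}/\eps)
\]
per shell. By \eqref{eq:mass}, the sample of a shell has size $\tO(m\beta^{-(d-1)/2})$, which is the same bound. The outer masses of all the measures sum to $O(L)$. As $2d/(d+1)\ge1$, their samples have total size $\tO(\eps^{-2d/(d+1)})$ by (S1).

Fix a query and a shell, and let $v=u_\beta$. Let $j$ be the last index with $s_j>s$, where $s_0=\infty$. The mass with excess at least $s_j$ is known exactly and is at least $j\eta$. The mass with excess above $s$ is less than $(j+1)\eta$. So the slab $s<e(x,v)<s_j$ has mass less than $\eta$ in the shell, and the sample estimates it within $\sqrt{\eta/m}+1/m\le2\eps$. Now add up over the shells and the outer part.
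\end{proof}

\subsection{From Tails to the Width}

The two ends of the point set need not be independent, and errors in $n$ separate tails could add up. The next lemma shows that neither causes harm once the sums of the tails are also known. For real random variables $Y=(Y_1,\dots,Y_n)$, let
\[
\operatorname{rg}(Y)=\max(0,Y_1,\dots,Y_n)+\max(0,-Y_1,\dots,-Y_n).
\]
For $s\ge0$ let $a_i(s)=\Pr[Y_i>s]$ and $b_i(s)=\Pr[Y_i<-s]$.

\begin{lemma}\label{lem:stable}
Let $Y$ and $Y'$ each have independent coordinates. Suppose that each of the functions $a_i$, $b_i$, $\sum_ia_i$ and $\sum_ib_i$ differs by at most $\eps$ between $Y$ and $Y'$. Then $|\Pr[\operatorname{rg}(Y)\le t]-\Pr[\operatorname{rg}(Y')\le t]|\le10\eps$ for all $t$.
\end{lemma}
\begin{proof}
Draw $Z_i$ independently, from the law of $Y'_i$ with probability $\theta$ and from that of $Y_i$ otherwise. Let $\Phi(\theta)=\Pr[\operatorname{rg}(Z)\le t]$. Write $U$ and $U'$ for the two maxima in $\operatorname{rg}(Z)$, and $U_i,U_i'$ for the same maxima with $Z_i$ left out.

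We have $\operatorname{rg}(Z)\le t$ exactly when $U_i+U_i'\le t$ and $-(t-U_i)\le Z_i\le t-U_i'$. Let $\Delta a_i$ and $\Delta b_i$ be the changes in the tails from $Y$ to $Y'$. Then
\[
\Phi'(\theta)=-\mathbf E\sum_i\xi_i(U_i,U_i'),\qquad
\xi_i(y,y')=\mathbf 1[y+y'\le t]\,\bigl(\Delta a_i(t-y')+\Delta b_i(t-y)\bigr).
\]
By assumption $|\xi_i|\le2\eps$, and $|\sum_i\xi_i(U,U')|\le2\eps$. In every outcome, $(U_i,U_i')=(U,U')$ for all but at most two indices. Hence $|\Phi'|\le2\eps+2\cdot4\eps$.
\end{proof}

\begin{theorem}\label{thm:general}
Every set of independent uncertain points in $\R^d$ has an $(\eps,\alpha)$-kernel of size $\tO(\alpha^{-(d-1)/2}\eps^{-1}+\eps^{-2d/(d+1)})$.
\end{theorem}
\begin{proof}
Store $D$, the parallelotopes, and the structure of Lemma~\ref{lem:tails}. Given $u$, consider the independent variables $Y_i=\tilde e(X_i,u)-\tilde e(X_i,-u)$. They satisfy $\operatorname{rg}(Y)=E(u)+E(-u)\pm O(\alpha)$.

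Lemma~\ref{lem:tails} estimates all their tails, and both sums of tails, within $\eps'=O(\eps\log\frac1\alpha)$. An index that the structure never mentions has estimate zero. Choose any finite independent family $Y'$ that agrees with all the estimates within $\eps'$. One exists, namely $Y$. Return the distribution function of $\wid(D,u)+\operatorname{rg}(Y')$.

By Lemma~\ref{lem:stable}, after padding the two families with zeros, this is within $20\eps'$ of the distribution function of $\wid(D,u)+\operatorname{rg}(Y)$. Now apply \eqref{eq:width}.
\end{proof}

\section{$(\eps,\alpha)$-Kernels in the Plane}\label{sec:plane}

So far the geometric error has served only to round directions. It can do more: where much mass lies near the query threshold, a correspondingly large error in probability is allowed. We show that few queries have neither this allowance nor an easy estimate. The tool is the high--low method from incidence geometry~\cite{Rot72,GSW19,CPZ23}.

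\subsection{Counting Lines}

Identify $(a,b)\in\R^{d-1}\times\R$ with the affine function $\ell(v)=\IP av+b$. A \emph{query} is a point $q=(v,t)$ with $v\in[-1,1]^{d-1}$. We state the high--low inequality in every dimension, because the lower bound also needs it.

\begin{lemma}\label{lem:ortho}
Fix a bounded function $\psi:\R\to\R$ of bounded support with $\int\psi(y)y^j\,dy=0$ for $0\le j<d$. For $r>0$ let $\psi_q(\ell)=\psi((\ell(v)-t)/r)$. For any set of queries at pairwise distance $\Omega(r)$ and any $f\in L^2([-1,1]^d)$,
\[
\sum_q\IP f{\psi_q}^2=O(r\|f\|^2).
\]
\end{lemma}
\begin{proof}
Let $w\ge0$ be smooth, compactly supported, and equal to $1$ on $[-1,1]^{d-1}$. It suffices to show that the Gram matrix of the $\psi_q$ in $L^2(w(a)\,da\,db)$ has absolute row sums $O(r)$. Let $\Psi(z)=\int\psi(y+z)\psi(y)\,dy$, which inherits the vanishing moments of $\psi$. The entry for $q,q'$ is
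\[
r\int w(a)\,\Psi\Bigl(\frac{\IP a{v-v'}-(t-t')}r\Bigr)\,da .
\]
It is $O(r)$, and it vanishes unless $|t-t'|=O(r+|v-v'|)$.

If $s=|v-v'|/r\ge1$, integrate along lines parallel to $v-v'$. On each line the factor $\Psi$ is supported in an interval of length $O(1/s)$. There $w$ is within $O(s^{-d})$ of a polynomial of degree $d-1$. So every entry is $O(r(1+|q-q'|/r)^{-d-1})$, and these bounds sum to $O(r)$.
\end{proof}

For the rest of this section $d=2$.

\begin{lemma}\label{lem:lines}
Let $\nu$ be a measure of mass $W\ge\eps$ on lines with $|a|,|b|\le1$, and let $k\ge1$ be a power of two. A structure of size $\tO(k^{1/2}(W/\eps)^{8/9})$ returns, for every query $(v,t)$, a number between
\[
\nu\{\ell(v)>t+O(1/k)\}-\tO(\eps)\quad\text{and}\quad\nu\{\ell(v)>t-O(1/k)\}+\tO(\eps).
\]
\end{lemma}
\begin{proof}
By scaling, let $W=1$. We may assume $|t|\le3$. Put $N=k^{1/2}\eps^{-8/9}$. If $k\ge\eps^{-8/9}$, an $\eps$-sample of size $\tO(\eps^{-4/3})=\tO(N)$ suffices.

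Otherwise cut the $(a,b)$-square into squares of side $1/k$. Moving mass within a square changes $\ell(v)$ by $O(1/k)$, which is allowed. If $k^2\le N$, store the mass of every square. In the remaining case $\eps^{-16/27}<k<\eps^{-8/9}$, and therefore
\begin{equation}\label{eq:params}
1/N\le\eps,\qquad kN^{-3/2}\le\eps,\qquad k^3\le\eps^4N^5 .
\end{equation}
Store the at most $N$ squares of mass more than $1/N$. In the others spread the mass uniformly. This gives a density $f\le k^2/N$, so $\|f\|^2\le k^2/N$. It remains to estimate $\Lambda(v,t)=\int_{\ell(v)>t}f$.

\emph{The structure.} For $q=(v,t)$ define
\[
\rho_r(q)=\frac1{2r}\int_{|\ell(v)-t|\le r}f .
\]
Let $r_0$ be the least power of two that is at least $2N^{-1/2}$, and put $\rho^*=\eps^2N^{3/2}$. For $r=2/k,4/k,\dots,r_0$, say that $q$ \emph{jumps at $r$} if $|\rho_r(q)-\rho_{r/2}(q)|\ge\rho^*$.

Measure distances between queries in the $\ell_1$ norm. For each $r$, choose a maximal $(r/2)$-separated set among the queries that jump at $r$. Add a grid of $O(N)$ queries that comes within $r_0/2$ of every query. Call all these queries \emph{anchors}. We store the anchors with their exact values of $\Lambda$. We also store a sample (S3) of $f$ with $m=N$, for the ranges that are differences of two halfplanes.

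\emph{Its size.} With $\psi=\frac12\mathbf 1_{[-1,1]}-\mathbf 1_{[-1/2,1/2]}$ we have $\rho_r(q)-\rho_{r/2}(q)=\IP f{\psi_q}/r$. By Lemma~\ref{lem:ortho} and \eqref{eq:params}, the number of anchors for one $r$ is
\[
O\Bigl(\frac{\|f\|^2}{r(\rho^*)^2}\Bigr)=O\Bigl(\frac{k^3}{\eps^4N^4}\Bigr)=O(N).
\]
So the total size is $\tO(N)$.

\emph{Queries.} Given $q$, let $p$ be the nearest anchor. Estimate each of $\Lambda(v,t\pm1/k)$ by $\Lambda(p)$ plus the sample's estimate of the difference, and return the average of the two.

Let $g=\Lambda(v,t-1/k)-\Lambda(v,t+1/k)$, so that $\rho_{1/k}(q)=kg/2$. Let $r$ be the smallest radius at which $q$ jumps, or $r_0$ if there is none. Then $p$ is within $r/2$ of $q$, and $\rho_{r/2}(q)\le kg/2+\rho^*\log_2k$. Every line that separates $p$ from $(v,t\pm1/k)$ satisfies $|\ell(v)-t|\le r/2$. So these lines have mass at most
\[
\eta=r\rho_{r/2}(q)=O\bigl(N^{-1/2}(kg+\rho^*\log k)\bigr).
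\]
By (S3) and \eqref{eq:params}, the error of each estimate is at most
\[
2\bigl(\sqrt{\eta/N}+1/N\bigr)=O\bigl(\sqrt{\eps g}+\eps\sqrt{\log k}\bigr)\le g/2+\tO(\eps).
\]
The value we aim at is the midpoint of $[\Lambda(v,t+1/k),\Lambda(v,t-1/k)]$, an interval of length $g$. So the answer lies within $\tO(\eps)$ of that interval.
\end{proof}

\subsection{The Distribution of One Extreme}

In the plane we can replace the cover of Lemma~\ref{lem:cells} by a partition.

\begin{lemma}\label{lem:intervals}
For $\beta\le1$, the interval $[-1,1]$ has a partition into $O(\beta^{-1/2})$ intervals $\sigma$ such that $h$ is within $O(\beta)$ of an affine function $A_\sigma$ on $2\sigma$. Each $x\in(1+\beta)D$ has positive excess on only $O(\log\frac2\beta)$ of them.
\end{lemma}
\begin{proof}
Choose $C$ so that $e(x,v)\le C\beta$ for all $x\in(1+\beta)D$ and $|v|\le3$. Call a dyadic interval $\sigma$ \emph{flat} if $h$ is within $C\beta$ of an affine function on $3\sigma$. Take the maximal flat intervals.

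If such an interval has length $y<2$, its parent is not flat. So the slope of $h$ increases by $\Omega(\beta/y)$ on the tripled parent. The total increase of the slope is $O(1)$, and the tripled parents of one length have bounded overlap. Hence there are $O(\min(1/y,y/\beta))$ intervals of length $y$. This sums to $O(\beta^{-1/2})$, and only $O(\log\frac2\beta)$ lengths occur.

The set $I=\{v:e(x,v)>0\}$ is an interval, and every $\sigma$ with $3\sigma\subseteq I$ is flat. So a maximal flat interval of length $y<2$ that meets $I$ lies within $O(y)$ of an endpoint of $I$. There are $O(1)$ of these for each $y$.
\end{proof}

The argument for \eqref{eq:lip} applies to these intervals. Map $\sigma$ to $[-1,1]$, subtract $A_\sigma$ from all heights, and divide heights by a suitable multiple of $\beta$. In these \emph{cell coordinates}, every $x\in(1+\beta)D$ with positive excess somewhere on $\sigma$ becomes a line with $|a|,|b|\le1$.

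The next lemma holds for every input, separated or not.

\begin{lemma}\label{lem:extreme}
Let $k_0$ be a power of two with $k_0=\Theta(\eps^{-2/9})$, and suppose that $\beta_0=k_0\alpha\le1/2$. A structure of size $\tO(\alpha^{-1/2}\eps^{-8/9}+\eps^{-4/3})$ returns, for all $u$ and $s\ge0$, a number between
\[
\Pr[E(u)>s+O(\alpha)]-\tO(\eps)\quad\text{and}\quad\Pr[E(u)>s-O(\alpha)]+\tO(\eps).
\]
\end{lemma}
\begin{proof}
In an outcome $Q$, say that $X_i$ \emph{wins} at $v$ if its excess there is positive and largest, with ties broken by index. The directions at which $X_i$ wins form an interval $I$. We view the line of $X_i$ over $I$ as a segment. Let $\pi$ be the measure that gives the expected number of occurrences of each segment.

Then $\Pr[E(u)>s]$ is the $\pi$-mass of the segments that pass above $(v,h(v)+s)$. The segments that come from a set of locations $P$ have mass at most $\lambda(P)$. We split the event $E(u)>s$ according to the location of the winner.

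\emph{Outer winners.} Any $m$ segments have $O(m^2)$ intersection patterns with upward rays. By (S1), an $\eps$-sample of size $\tO(\eps^{-4/3})$ suffices.

\emph{Winners in $P_\beta$ with $\beta\ge2\beta_0$.} Put $k=\beta/\alpha$. Cut the segments at the ends of the intervals of Lemma~\ref{lem:intervals}. By that lemma and \eqref{eq:mass}, the pieces have total mass $W=\tO(\beta^{-1/2})$. In cell coordinates, cut each piece into $O(\log k)$ parts over dyadic intervals of relative length $\theta\ge1/k$, and at most two remainders of relative length at most $1/k$.

A remainder is horizontal up to a height $O(1/k)$, which is $O(\alpha)$ in the original units. By (S2), the remainders need
\begin{equation}\label{eq:horizontal}
\tO(W/\eps)=\tO(\alpha^{-1/2}k^{-1/2}\eps^{-1})=\tO(\alpha^{-1/2}\eps^{-8/9})
\end{equation}
numbers, since $k\ge k_0$.

Now fix $\theta$. Group the parts by their dyadic interval and by the bin $[j\theta,(j+1)\theta)$ that contains their height at its midpoint. There are $G=O(\beta^{-1/2}\theta^{-2})$ groups. Among the groups over a query, all but $O(1)$ have bins so high or so low that they lie entirely above or below it. To count those above, replace each part by a horizontal segment at its bin index and use (S2), again at cost \eqref{eq:horizontal}.

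For the $O(1)$ other groups, we keep one structure per group of mass $W_i>\eps$, and ignore lighter groups. Magnify the group by $1/\theta$ in both coordinates and apply Lemma~\ref{lem:lines} with parameter $\theta k$. The geometric error is $O(\alpha)$ in the original units. By H\"older's inequality, the total size for this $\theta$ is, up to logarithms,
\[
\sum_i(\theta k)^{1/2}(W_i/\eps)^{8/9}\le(\theta k)^{1/2}G^{1/9}(W/\eps)^{8/9}=\tO(\theta^{5/18}\alpha^{-1/2}\eps^{-8/9}).
\]

\emph{The remaining case.} Here the winner is in $(1+\beta_0)D$, or there is no winner. So $E$ equals $E_0$, the same maximum taken only over the points in $(1+\beta_0)D$. Take the intervals of Lemma~\ref{lem:intervals} for $\beta_0$, and cut each into $k_0$ equal \emph{columns}. By \eqref{eq:lip}, $E_0$ varies by $O(\alpha)$ over a column.

In an outcome with $Z$ points outside $(1+\beta_0)D$, remove the at most $Z$ intervals on which those points win. What is left consists of whole columns and at most $2Z$ fragments of columns. Give each a height: the value of $E_0$ at the left end of its column, rounded to a multiple of $\alpha$. There are $O(k_0)$ possible heights.

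For each column and height, store the probability that the whole column is left with that height. This takes $O(\beta_0^{-1/2}k_0^2)=O(\alpha^{-1/2}\eps^{-1/3})$ numbers. The fragments are horizontal segments whose expected number is $\tO(\beta_0^{-1/2})$ by \eqref{eq:mass}. So (S2) handles them at cost \eqref{eq:horizontal}.

The answer to a query is the sum of $\tO(1)$ of these estimates, which gives the stated errors.
\end{proof}

\begin{theorem}\label{thm:plane}
Every separated input in the plane has an $(\eps,\alpha)$-kernel of size $\tO(\alpha^{-1/2}\eps^{-8/9}+\eps^{-4/3})$.
\end{theorem}
\begin{proof}
If $\beta_0>1/2$, then $\alpha^{-1/2}/\eps=O(\eps^{-4/3})$ and Theorem~\ref{thm:general} suffices.

Since the input is separated, $\wid(Q,u)$ has the law of $h(Q,u)+h(Q',-u)$, where $Q'$ is an independent copy of $Q$. The passage to finite supports changes the distribution function of this sum by $O(\eps)$. Inequality \eqref{eq:width} holds for the sum, with $E(-u)$ taken from $Q'$.

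Given $u$, choose any two nonnegative distributions that are consistent with the answers of Lemma~\ref{lem:extreme} for $u$ and for $-u$. Each agrees with the true one up to a shift $O(\alpha)$ and an error $\tO(\eps)$ in probability. Both kinds of error add under convolution. Return their convolution, shifted by $\wid(D,u)$.
\end{proof}

Every number stored in this section can be taken either to be a rational expression in $O(1)$ input coordinates and previously rounded numbers, or to be a mass or normalized coordinate rounded to $O(\log\frac1{\alpha\eps})$ bits. So on inputs with coordinates of $O(\log\frac1{\alpha\eps})$ bits, such as those constructed next, Theorem~\ref{thm:plane} also holds with size measured in bits.

\section{A Lower Bound}

We need many distributions on affine functions that can be told apart by queries lying far from all the functions. Rational points supply the distance, as in the lattice example that limits the high--low method~\cite{CPZ23}. Finite differences supply the discrepancy, as in~\cite{CMS95}. Discrepancy was used for space lower bounds in~\cite{WY18}.

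\begin{lemma}\label{lem:hard}
For every sufficiently large $k$, there are finite sets of affine functions and of queries, both in $[0,1]^d$, with $|\ell(v)-t|\ge1/k$ for every function $\ell$ and query $(v,t)$. Moreover, there are $2^{\Omega(k^{(d+1)/2})}$ probability distributions on the functions such that any two differ by $\Omega(k^{-(d+1)^2/(4d)})$ on the event $\ell(v)>t$ for some query.
\end{lemma}
\begin{proof}
Let $B=\lfloor\sqrt{k/2}\rfloor$. Call a point \emph{rational} if its coordinates have a common denominator at most $B$. For rational $\ell$ and $(v,t)$, the number $\ell(v)-t$ is zero or has absolute value at least $B^{-2}\ge2/k$. So it suffices to use rational functions and queries. Raising every query by $1/k$ then gives the required distance without changing any event $\ell(v)>t$.

\emph{Rational points are nearly everywhere.} By Dirichlet's theorem, every point of $[0,1]^d$ is within $2/(pB^{1/d})$, in the maximum norm, of a point with some denominator $p\le B$. Let $\gamma>0$ be a small constant. Until we fix it, implied constants do not depend on $\gamma$. The points served by some $p\le\gamma B$ have volume $O(\gamma)$. All the others are within
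\[
\varrho=2\gamma^{-1}B^{-1-1/d}
\]
of a rational point. Put $r=\varrho/\gamma$.

Cut $[0,1]^d$ into $m$ equal cubes of side between $3\varrho$ and $4\varrho$. A cube without a rational point has a constant fraction of its volume farther than $\varrho$ from all rational points. So such cubes have total volume $O(\gamma)$. Choose one rational function from every other cube, and call this set $\mathcal L$.

Take a translate of $r\mathbb Z^d$, restricted to $[0,\frac1{4d}]^{d-1}\times[\frac13,\frac23]$. Keep a point $q$ if each of $q+(0,jr)$, $0\le j\le d+1$, is within $\varrho$ of a rational point $q^j$. By averaging, some translate keeps $\Theta(r^{-d})$ points. The $q^j$ are our queries.

\emph{Many large singular values.} Let
\[
\psi(y)=\sum_{j=0}^{d+1}(-1)^j\binom{d+1}j\mathbf 1[y>j].
\]
This function is supported in $[0,d+1]$ and satisfies the hypothesis of Lemma~\ref{lem:ortho}. So the operator $T:f\mapsto(\IP f{\psi_q})_q$ on $L^2([0,1]^d)$ has norm $O(\sqrt r)$. It has rank $O(r^{-d})$, and its squared Hilbert--Schmidt norm is $\sum_q\|\psi_q\|^2=\Theta(r^{1-d})$. Hence $\Omega(r^{-d})$ of its singular values are $\Omega(\sqrt r)$.

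Define $\chi_q$ to be zero on the cubes without a rational point, and on the cube of $\ell\in\mathcal L$ to be
\[
\sum_{j=0}^{d+1}(-1)^j\binom{d+1}j\mathbf 1[\ell\text{ passes strictly above }q^j].
\]
On the cubes of $\mathcal L$, the functions $\chi_q$ and $\psi_q$ differ on a set of volume $O(\varrho)$. On the other cubes, each point lies in the support of $O(r^{1-d})$ of the $\psi_q$. Thus $\sum_q\|\chi_q-\psi_q\|^2=O(\gamma r^{1-d})$.

Let $T'$ be the operator defined by the $\chi_q$. The $\ell_2$ distance between the ordered singular values of $T$ and $T'$ is at most the Hilbert--Schmidt norm of $T-T'$~\cite{Mir60}. So for small enough $\gamma$, the operator $T'$ has $s=\Omega(r^{-d})$ singular values that are $\Omega(\sqrt r)$. Fix such a $\gamma$. Then $m=\Theta(r^{-d})$.

\emph{Many distributions.} The corresponding singular vectors are step functions on the cubes of $\mathcal L$. Identify such step functions with vectors $y\in\R^{\mathcal L}$, so that the $L^2$ norm is $|y|/\sqrt m$. Let $S$ be the span of these $s$ singular vectors.

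The orthogonal projection of $[-1,1]^{\mathcal L}$ to $S$ has volume at least $2^s$. Indeed, its volume is $2^s$ times the sum of the absolute $s\times s$ minors of an orthonormal basis of $S$, and their squares sum to $1$. A ball of radius $\sqrt s/5$ in $S$ has volume at most $1$. So there are $2^s$ vectors $y\in[-1,1]^{\mathcal L}$ whose projections are pairwise $\sqrt s/5$ apart.

For two of them, $|T'(y-y')|=\Omega(\sqrt{rs/m})=\Omega(\sqrt r)$. Some coordinate is therefore $\Omega(r^{(d+1)/2})$ in absolute value. Then for some query $q^j$,
\[
\Bigl|\frac1m\sum_{\ell\text{ above }q^j}(y_\ell-y'_\ell)\Bigr|=\Omega(r^{(d+1)/2}).
\]
Give $\ell\in\mathcal L$ probability $(1+y_\ell)/(2m)$, and give the remaining probability to the zero function, which passes above no query. Since $r=\Theta(k^{-(d+1)/(2d)})$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\eps$ be sufficiently small and $\alpha\le\eps^{4d/(d+1)^2}$. Any scheme that provides $(\eps,\alpha)$-kernels in $\R^d$ needs $\Omega(\alpha^{-(d-1)/2}\eps^{-4d/(d+1)^2})$ bits on some separated input.
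\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:hard} with $k=c\,\eps^{-4d/(d+1)^2}$, where $c$ is small enough that the distributions differ by more than $2\eps$. We place many copies of the construction along a paraboloid.

Let $C$ be a large integer constant and $G\ge1$ an integer. For each $z\in\{C,2C,\dots,GC\}^{d-1}$, create one uncertain point. It draws $\ell=(a,b)$ from one of the distributions of the lemma, and is located at
\[
x=(a+2z,\;b-\IP az-|z|^2),\qquad\text{so that}\qquad\IP x{(y,1)}=\ell(y-z)+|y|^2-|y-z|^2 .
\]
Add, as precise points, the vertices of a cube of side $C'G$ centered at $(0,-C''G^2)$, for large constants $C'\ll C''$. Each uncertain point stays in a ball of radius $O(G)$. So for large $C'$ the input is separated.

For a query $(v,t)$ of the lemma, take $y=z+v$ and $u=(y,1)$. The point indexed by $z$ has height at least $|y|^2-d$ in this direction. For large $C$, every other uncertain point is lower. For large $C''$, the cube lies below all uncertain points. Hence
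\[
\wid(Q,u)=w_0+\ell(v),
\]
where $\ell$ is the function drawn by point $z$, and $w_0=O(G^2)$ does not depend on the distributions chosen.

Take $G=\Theta((k\alpha)^{-1/2})$, small enough that $\alpha(w_0+1)<1/k$ for all these queries. This is possible with $G\ge1$ if $c$ is small, since $k\alpha\le c$. No possible width then lies within a factor $1\pm\alpha$ of $w_0+t$. So $M(u,w_0+t)$ is within $\eps$ of $\Pr[\ell(v)\le t]$.

The kernel therefore identifies the distribution of each of the $G^{d-1}$ uncertain points. This requires $\Omega(G^{d-1}k^{(d+1)/2})=\Omega(\alpha^{-(d-1)/2}k)$ bits.
\end{proof}

The proof uses a number of queries polynomial in $1/(\alpha\eps)$. By taking medians of independent copies, the bound also applies, up to one logarithmic factor, to randomized structures that are correct in each fixed direction with probability $2/3$. This is the type of guarantee given in~\cite{LP09}.

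\end{document}
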